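\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ver}{\mathrm{vert}}

\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the master equation for AKSZ pre-observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mnev showed that a Hamiltonian $Q$-bundle over the target of an AKSZ sigma model induces a pre-observable, that is, a Hamiltonian $Q$-bundle of degree $-1$ over the space of fields. A simpler proof is given. The two Hamiltonian axioms are written as one equation, which passes from the target to the space of fields by Stokes' theorem and one substitution.
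\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wilson loops and their higher-dimensional relatives can be described by auxiliary fields $Y$ which live on a manifold $\gamma$ mapped into spacetime $\Sigma$ and interact with the ambient fields $X$. In the Batalin-Vilkovisky (BV) formalism such a coupling respects the ambient gauge symmetry $Q_\Sigma$ when the auxiliary action $S_\gamma(X,Y)$ solves
\begin{equation}\label{CME}
Q_\Sigma S_\gamma+\tfrac12\{S_\gamma,S_\gamma\}_{\Omega_\gamma}=0,
\end{equation}
where $\Omega_\gamma$ is the odd symplectic form on the auxiliary fields. Mnev \cite{Mnev} calls this structure a \emph{pre-observable}. His main result \cite[Proposition 4]{Mnev} produces one, for any AKSZ sigma model \cite{AKSZ}, from a Hamiltonian $Q$-bundle $\MM\times\NN\to\MM$ over the target. We reprove this result in full (proposition \ref{prop: main} below). The later step of integrating out $Y$, carried out in \cite{Mnev} for special classes of fibers, is a separate quantization problem and is not treated here.

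The proof in \cite{Mnev} splits each of $Q_\Sigma$, $S_\gamma$ and the auxiliary vector field into a kinetic part and a target part. The Hamiltonian property is checked for the two parts by Cartan calculus. Then (\ref{CME}) is expanded and its terms are removed by several different arguments. For instance, the self-bracket of the kinetic term has zero Hamiltonian vector field by the Jacobi identity, so it is constant by non-degeneracy, so it is zero for degree reasons. Such a splitting is also the usual route to the AKSZ theorem itself, cf.\ \cite{CF,CMR} and, recently, \cite{Anghel}. A formal global version of Mnev's construction is developed in \cite{Moshayedi}.

Our proof makes no splitting and computes no Poisson bracket. The Hamiltonian property and equation (\ref{CME}) come out together, as two components of the three-line calculation (\ref{main calculation}). The AKSZ theorem is not used; it is recovered as a special case.

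The tools are known. The shift $e^{-\iota_Q}$ of differential forms appears in the work of Kotov and Strobl on field strengths \cite[section 3]{KS}, where the AKSZ action is also related to Chern-Weil theory; see further \cite{FRS}. The closest work is that of Basile, Grigoriev and Skvortsov \cite[section 2]{BGS}. They write the axioms of an AKSZ target as one equation involving $e^{-\iota_Q}$, which is in essence our proposition \ref{prop: one equation} with a point as the base, and use it to study the classical action and its gauge symmetries. Dneprov and Grigoriev \cite{DG} treat background fields in a more general presymplectic setting, imposing the Hamiltonian condition modulo forms from the base. Adding a Lagrangian to its variational 1-form and applying the total differential is standard, cf.\ \cite{DF}. The point of the present proof is to apply the shift \emph{on the space of fields} as well as on the target. There it cancels all derivatives of the fields at once.

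\subsection{Logic of the proof}
\begin{enumerate}[(i)]
\item The Hamiltonian condition and the master equation are the 1-form and 0-form components of a single equation. This holds on the target and on the space of fields alike.
\item The equation on the space of fields is the integral over $\gamma$ of the equation on the target.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec: reminder} fixes the notation for superfields. Section \ref{sec: bundles} contains step (i), and section \ref{sec: main} contains step (ii), which completes the proof. Section \ref{sec: example} gives an example. In section \ref{sec: final} we allow $\gamma$ to have a boundary.

\section*{Terminology, notations}

\textbf{Conventions.} Graded manifolds are $\ZZ$-graded, and $|\cdots|$ is the internal degree. All signs follow the Koszul rule for the \emph{total} degree, i.e.\ internal degree plus all form degrees. A $Q$-manifold is a graded manifold with a degree 1 vector field of square zero. On a space of fields, ``symplectic'' is meant in the usual weak sense: the 2-form is closed and has no kernel.

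\textbf{Notations.} We write $d$ for the de Rham differential on $\Sigma$ or $\gamma$, and $\delta$ for the one on a target or a space of fields. For forms on a product (base)$\times$(fiber), the sign $\equiv$ means equality after the differentials of the base coordinates have been set to zero. The differential along the fiber is $\delta^\ver$, so that $\delta f\equiv\delta^\ver f$.

If $V$ is a vector field of degree 1, the contraction $\iota_V$ is a derivation of total degree 0 which lowers form degree. Hence $e^{-\iota_V}$ is an automorphism of the algebra of forms. It acts by the substitution
\begin{equation}\label{shift}
e^{-\iota_V}:\qquad f\mapsto f,\qquad \delta f\mapsto\delta f-Vf\qquad(f\text{ a function}).
\end{equation}

\section{Superfield reminder}\label{sec: reminder}

\subsection{Ambient fields}
Let $(\MM,Q)$ be a $Q$-manifold with local coordinates $x^a$, and put $Q^a=Qx^a$. For a manifold $\Sigma$, the space of fields is $\FF_\Sigma=\Map(T[1]\Sigma,\MM)$. The superfield $X^a$ is the pull-back of $x^a$ by the evaluation map. It is a form on $\Sigma$ whose coefficients serve as coordinates on $\FF_\Sigma$. The vector field $Q_\Sigma$ on $\FF_\Sigma$ is defined by
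\begin{equation}\label{Q_Sigma}
Q_\Sigma X^a=dX^a+Q^a(X).
\end{equation}
The target of an AKSZ model also has a symplectic form and a Hamiltonian for $Q$. We will need neither.

\subsection{Evaluating forms on superfields}
Let $\gamma$ be a closed oriented $k$-manifold and $\FF$ a space of fields. Consider forms on $\gamma$ with values in forms on $\FF$.\footnote{Only local expressions will occur: their value at a point of $\gamma$ depends on finitely many derivatives of the fields and of their variations at that point. So all derivatives along $\FF$ are computed by the ordinary chain rule.} Operators acting on $\FF$ graded-commute with $d$; in particular $(d+\delta)^2=0$. We integrate from the left: $\int_\gamma\beta\phi=(\int_\gamma\beta)\,\phi$ for $\beta\in\Omega^\bullet(\gamma)$ and $\phi\in\Omega^\bullet(\FF)$. Thus $\int_\gamma$ commutes with even operators on $\FF$, such as (\ref{shift}), and commutes with odd ones up to $(-1)^k$.

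Let $\EE$ be a graded manifold with local coordinates $z$, and let $Z$ be their pull-back by a map $T[1]\gamma\times\FF\to\EE$. For a form $\psi=\psi(z,\delta z)$ on $\EE$, denote by $\psi(Z,W)$ the result of substituting $Z$ for $z$ and $W$ for $\delta z$. Here $W$ will be a linear combination of $\delta Z$, $dZ$ and $q(Z):=(qz)(Z)$, with $q$ a degree 1 vector field on $\EE$. All three transform as $\delta z$ does under a change of coordinates, so $\psi(Z,W)$ is globally defined. The usual transgression of $\psi$ is $\int_\gamma\psi(Z,\delta Z)$.

Since $d+\delta$ is an odd derivation of square zero, the chain rule shows that it sends $\psi(Z,\delta Z+dZ)$ to $(\delta\psi)(Z,\delta Z+dZ)$. Integrating over $\gamma$ removes the $d$-exact term by Stokes' theorem, and leaves
\begin{equation}\label{Stokes}
\delta\int_\gamma\psi(Z,\delta Z+dZ)=(-1)^k\int_\gamma(\delta\psi)(Z,\delta Z+dZ).
\end{equation}

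\section{Hamiltonian $Q$-bundles}\label{sec: bundles}

\subsection{Reminder of the definition}

\begin{definition}[{\cite[Definitions 2 and 6]{Mnev}}]\label{def: bundle}
A \emph{trivial Hamiltonian $Q$-bundle of degree $n'$} over a $Q$-manifold $(\MM,Q)$ is a product $\EE=\MM\times\NN$ together with
\begin{enumerate}[(i)]
\item a vertical vector field $\A$ of degree 1 such that $q:=Q+\A$ has square zero,
\item a symplectic form $\omega'=\delta\alpha'$ on $\NN$, with $|\alpha'|=n'$,
\item a function $\Theta'$ on $\EE$ of degree $n'+1$ such that
\begin{equation}\label{axioms}
\iota_\A\omega'=\delta^\ver\Theta',\qquad Q\Theta'+\tfrac12\A\Theta'=0.
\end{equation}
\end{enumerate}
Such a bundle of degree $-1$ over $(\FF_\Sigma,Q_\Sigma)$ is called a \emph{pre-observable}.
\end{definition}

The first equation in (\ref{axioms}) says that $\A=\{\Theta',\bullet\}_{\omega'}$. The second is then the master equation $Q\Theta'+\frac12\{\Theta',\Theta'\}_{\omega'}=0$.

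\subsection{The two axioms as one equation}

\begin{prop}\label{prop: one equation}
On a product $\MM\times\NN$ of graded manifolds or of spaces of fields, let $Q$ be a degree 1 vector field on $\MM$, $\A$ a vertical degree 1 vector field, $\alpha'$ a 1-form on $\NN$ and $\Theta'$ a function. Put $\omega'=\delta\alpha'$ and $q=Q+\A$. Then the pair of equations (\ref{axioms}) is equivalent to
\begin{equation}\label{one equation}
e^{-\iota_q}\,\delta(\alpha'+\Theta')\equiv\omega'.
\end{equation}
\end{prop}

\begin{proof}
Since $\iota_Q\omega'=0$, the left-hand side, sorted by form degree, is
$$\omega'+\bigl(\delta\Theta'-\iota_\A\omega'\bigr)+\bigl(\tfrac12\iota_\A\iota_\A\omega'-Q\Theta'-\A\Theta'\bigr).$$
The 1-form part is $\equiv0$ exactly when the first equation in (\ref{axioms}) holds. In that case $\iota_\A\iota_\A\omega'=\A\Theta'$, so the 0-form part is $-(Q\Theta'+\frac12\A\Theta')$.
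\end{proof}

\section{The AKSZ pre-observable}\label{sec: main}

Fix a trivial Hamiltonian $Q$-bundle of degree $k-1$ over $(\MM,Q)$, a closed oriented $k$-manifold $\gamma$ and any smooth map $\ii:\gamma\to\Sigma$. Let $y^i$ be local coordinates on $\NN$, put $\A^i=\A y^i$, and let $Y^i$ be the superfields on $\FF_\gamma=\Map(T[1]\gamma,\NN)$. We use the notation of section \ref{sec: reminder} with
$$\FF=\FF_\Sigma\times\FF_\gamma,\qquad z=(x,y),\qquad Z=(\ii^*X,Y).$$
The data introduced in \cite[section 5]{Mnev} are the following vertical vector field, forms and function on $\FF$:
\begin{equation}\label{data}
\begin{aligned}
\A_\gamma Y^i&=dY^i+\A^i(Z), &\qquad \Omega_\gamma&=(-1)^k\int_\gamma\omega'(Y,\delta Y),\\
\alpha_\gamma&=\int_\gamma\alpha'(Y,\delta Y), & S_\gamma&=\int_\gamma\bigl(\alpha'(Y,dY)+\Theta'(Z)\bigr).
\end{aligned}
\end{equation}

\begin{prop}[Mnev]\label{prop: main}
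The data (\ref{data}) form a pre-observable. That is, $Q_\Sigma+\A_\gamma$ has degree 1 and square zero, $\Omega_\gamma=\delta\alpha_\gamma$ is symplectic of degree $-1$, $S_\gamma$ has degree 0, and
\begin{equation}\label{conclusion}
\iota_{\A_\gamma}\Omega_\gamma=\delta^\ver S_\gamma,\qquad Q_\Sigma S_\gamma+\tfrac12\{S_\gamma,S_\gamma\}_{\Omega_\gamma}=0.
\end{equation}
\end{prop}

\begin{proof}
Put $\QQ=Q_\Sigma+\A_\gamma$ and $\lambda=\alpha'+\Theta'$. Since $\ii^*$ commutes with $d$ and $\alpha'$ is linear in $\delta y$, the definitions (\ref{Q_Sigma}) and (\ref{data}) give
\begin{equation}\label{packaged}
\QQ Z=dZ+q(Z),\qquad \alpha_\gamma+S_\gamma=\int_\gamma\lambda(Z,\delta Z+dZ).
\end{equation}
The shift $e^{-\iota_\QQ}$ fixes $Z$ and $dZ$, which are 0-forms on $\FF$, and subtracts $\QQ Z$ from $\delta Z$. So it turns $\delta Z+dZ$ into $\delta Z-q(Z)$. Therefore
\begin{equation}\label{main calculation}
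\begin{aligned}
e^{-\iota_\QQ}\,\delta(\alpha_\gamma+S_\gamma)
&=(-1)^k\,e^{-\iota_\QQ}\int_\gamma(\delta\lambda)(Z,\delta Z+dZ)\\
&=(-1)^k\int_\gamma(\delta\lambda)(Z,\delta Z-q(Z))\\
&\equiv(-1)^k\int_\gamma\omega'(Y,\delta Y)=\Omega_\gamma.
\end{aligned}
\end{equation}
The first line is (\ref{Stokes}). The last line is the hypothesis (\ref{one equation}): by (\ref{shift}) it says that $(\delta\lambda)(z,\delta z-qz)$ equals $\omega'$ up to multiples of the $\delta x^a$, and these become multiples of $\ii^*\delta X^a\equiv0$. The 2-form part of (\ref{main calculation}) is $\delta\alpha_\gamma=\Omega_\gamma$. So proposition \ref{prop: one equation} applies to $\FF_\Sigma\times\FF_\gamma$ and gives both equations (\ref{conclusion}).

The other requirements are routine. By (\ref{packaged}) and the chain rule, we have $(\QQ-d)f(Z)=(qf)(Z)$ for every function $f$ on $\EE$. Hence
$$\QQ^2Y=(\QQ-d)^2Y=(q^2y)(Z)=0.$$
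The same argument on $\Sigma$ gives $\QQ^2X=Q_\Sigma^2X=0$, so $\QQ^2=0$. The degree of $\QQ$ is that of $d$ and $q$, namely 1. As $\lambda$ has total degree $k$, the sum $\alpha_\gamma+S_\gamma$ has total degree 0, which means $|\alpha_\gamma|=-1$ and $|S_\gamma|=0$.

Finally, a tangent vector $w$ to $\FF_\gamma$ at $Y$ is a vector field along $Y$. Let $\xi_j$ be the components of its contraction with $\omega'$, so that $\iota_w\Omega_\gamma=\pm\int_\gamma\xi_j\,\delta Y^j$. If this vanishes, testing against variations supported in small balls gives $\xi_j=0$, because the wedge pairing of forms on $\gamma$ is non-degenerate. Since $\omega'$ is non-degenerate, $w=0$.
\end{proof}

\begin{rem}\label{rem: not used}
The derivation of (\ref{conclusion}) used only the equations (\ref{axioms}). It remains valid when $\omega'$ is degenerate or $q^2\neq0$, provided that $\{S_\gamma,S_\gamma\}_{\Omega_\gamma}$ is read as $\A_\gamma S_\gamma$. When $\MM$ is a point, proposition \ref{prop: main} is the AKSZ theorem for the source $\gamma$ and the target $\NN$.
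\end{rem}

\begin{rem}
For $k=1$, \cite[Remarks 2 and 8]{Mnev} also allow $\omega'$ to be the curvature of a connection on a circle bundle $P\to\NN$, as is needed for Wilson loops. This variant follows from remark \ref{rem: not used}.

Take $P$ as the fiber and the real connection form as $\alpha'$, lift $\A$ horizontally, and pull back $\Theta'$. Equations (\ref{axioms}) hold on $\MM\times P$, so (\ref{conclusion}) holds on $\FF_\Sigma\times\Map(T[1]\gamma,P)$. A principal circle bundle over a 1-manifold is trivial, so any family of fields $Y$ lifts to $P$, locally in the parameters. Two lifts differ by a $U(1)$-valued map $g$, and their actions differ by $-i\oint_\gamma g^{-1}dg\in2\pi\ZZ$. Thus $S_\gamma$ descends to an $\RR/2\pi\ZZ$-valued function on $\FF_\Sigma\times\FF_\gamma$. The vector field and the 2-form descend to $\A_\gamma$ and $\Omega_\gamma$, and hence (\ref{conclusion}) descends too. The proofs of $\QQ^2=0$ and of non-degeneracy did not involve $\alpha'$, and apply to $\NN$ unchanged.
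\end{rem}

\section{An example}\label{sec: example}

The following example shows why $X$ and $Y$ are best kept together in one superfield. Let $\MM=\RR[1]$ with coordinate $x$ and $Q=0$; this is the target of abelian Chern-Simons theory. Take
$$\NN=T^*\RR,\qquad \alpha'=p\,\delta y,\qquad \Theta'=xy,\qquad \A=-x\frac{\dd}{\dd p},\qquad\gamma=S^1.$$
Write $A=\ii^*X$, and let $\Pi$ and $Y$ be the superfields of $p$ and $y$. Then $S_\gamma=\oint_\gamma(\Pi\,dY+AY)$, and
$$Q_\Sigma S_\gamma=-\oint_\gamma dA\;Y,\qquad \tfrac12\A_\gamma S_\gamma=\oint_\gamma A\,dY.$$
Neither term is zero, while their sum is $-\oint_\gamma d(AY)=0$.

\begin{rem}
These two terms are the derivatives of $\int_\gamma\Theta'(Z)$ along the kinetic parts of $Q_\Sigma$ and of $\A_\gamma$. The proof in the arXiv text of \cite{Mnev} sets each of them to zero separately. The slip is harmless, since only their sum enters (\ref{CME}), and the sum is $\pm\int_\gamma d\,\Theta'(Z)=0$.
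\end{rem}

\section{Final remarks}\label{sec: final}

The assumption that $\gamma$ has no boundary entered the calculation (\ref{main calculation}) only through (\ref{Stokes}). Keeping the boundary term there proves the two bulk equations which are stated without proof in \cite[section 8.1]{Mnev}, in the BV-BFV formalism of \cite{CMR}.

\subsection{Source manifolds with boundary}
Let $\gamma$ be compact and oriented, with boundary. Define a 1-form $\alpha_{\dd\gamma}$ and a function $S_{\dd\gamma}$ on $\FF$ by
$$\alpha_{\dd\gamma}+S_{\dd\gamma}=(-1)^{k-1}\int_{\dd\gamma}\lambda(Z,\delta Z+dZ).$$
For $\psi=\lambda$, Stokes' theorem adds exactly this expression to the right-hand side of (\ref{Stokes}). So (\ref{main calculation}) becomes
$$e^{-\iota_\QQ}\bigl(\delta(\alpha_\gamma+S_\gamma)-\alpha_{\dd\gamma}-S_{\dd\gamma}\bigr)\equiv\Omega_\gamma.$$
The 1-form part is the first of the two equations,
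$$\delta^\ver S_\gamma=\iota_{\A_\gamma}\Omega_\gamma+\alpha_{\dd\gamma}.$$
The 0-form part is
$$\tfrac12\iota_{\A_\gamma}\iota_{\A_\gamma}\Omega_\gamma-Q_\Sigma S_\gamma-\A_\gamma S_\gamma+\iota_{\A_\gamma}\alpha_{\dd\gamma}-S_{\dd\gamma}=0.$$
Contracting the first equation with $\A_\gamma$ and using the result to eliminate $\A_\gamma S_\gamma$, we obtain the second:
$$Q_\Sigma S_\gamma+\tfrac12\iota_{\A_\gamma}\iota_{\A_\gamma}\Omega_\gamma+S_{\dd\gamma}=0.$$

\end{document}
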